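\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\length}{length}

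\title[Hilbert irreducibility over arbitrary fields]{Hilbert irreducibility for Enriques and K3 surfaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Enriques surface, and every K3 surface with two genus one fibrations, has the weak Hilbert Property over all Hilbertian fields containing a suitable finite extension of its field of definition. There is no restriction on the characteristic, and Hilbertianity is necessary.

The proof rests on a Bertini theorem for rational curves. We also show that the over-exceptional lattice of an Enriques surface with \'etale K3 cover is zero.
\end{abstract}

\maketitle

\section{The weak Hilbert Property beyond finitely generated fields}

This article determines, up to a finite extension, the fields over which Hilbert's irreducibility theorem holds for an Enriques surface. As is customary in positive characteristic, a \emph{cover} is a finite, surjective, generically \'etale morphism from an integral normal variety.

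\begin{definition}[Serre; Corvaja--Zannier \cite{CZ}]
A smooth projective variety $V$ over a field $K$ has the \emph{Hilbert Property} if $V(K)\setminus\bigcup_i\phi_i(Y_i(K))$ is Zariski-dense for every finite collection of covers $\phi_i\colon Y_i\to V$ of degree $>1$. It has the \emph{weak Hilbert Property} if this holds whenever all the $\phi_i$ are ramified. The field $K$ is \emph{Hilbertian} if $\PP^1_K$ has the Hilbert Property.
\end{definition}

Hilbertian fields include all global fields, all function fields, $\QQ^{\mathrm{ab}}$ and $\mathbb{C}(\!(x,y)\!)$. We refer to \cite{FJ} for a survey.

Over finitely generated fields of characteristic $0$, a conjecture of Campana and Corvaja--Zannier predicts that surfaces of Kodaira dimension $0$ acquire the weak Hilbert Property after a finite extension. Gvirtz-Chen and Mezzedimi proved this for all Enriques surfaces and for many K3 surfaces \cite[Theorems~A and~B]{GM1}. They later treated every K3 surface with two elliptic fibrations over a number field \cite{GM2}. These proofs apply the theorems of Faltings and Merel to the ground field, so they do not extend as they stand to other Hilbertian fields.

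\subsection*{Main results}
For Enriques surfaces we remove both the finite generation and the hypothesis on the characteristic. Recall that the canonical double cover of an Enriques surface is \'etale, except for classical and supersingular surfaces in characteristic $2$. A \emph{$K$-rational curve} on $V$ is a non-constant morphism $\PP^1_K\to V$. A set of rational curves on a surface is \emph{dense} if its members have infinitely many distinct images.

\begin{thmA}
Let $S$ be an Enriques surface over an arbitrary field $K$. There is a finite extension $K'/K$ such that, for every field $L\supseteq K'$, the surface $S_L$ has the weak Hilbert Property if and only if $L$ is Hilbertian.

One can take $K'=K$ if the canonical cover is \'etale, $\Pic(S)=\Pic(S_{\ov K})$, and the $K$-rational curves on $S$ are dense.
\end{thmA}

The second part has the following consequence. In contrast with \cite[Theorem~A]{GM1}, it does not assume that rational points are dense, so it adds to that theorem even over number fields.

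\begin{corA}
Let $S$ be an Enriques surface with \'etale canonical cover over a Hilbertian field $K$. Assume that $\Pic(S)=\Pic(S_{\ov K})$ and that the Jacobian of some elliptic fibration has positive Mordell--Weil rank. If $S$ contains one $K$-rational curve, for instance if $S_{\ov K}$ contains a $(-2)$-curve, then $S$ has the weak Hilbert Property.
\end{corA}

The rank condition excludes only the surfaces with finite automorphism group, classified in \cite{Kondo,Martin}. For K3 surfaces we extend the main theorem of \cite{GM2} in the same way.

\begin{thmB}
Let $X$ be a K3 surface over an arbitrary field $K$ such that $X_{\ov K}$ has two distinct genus one fibrations. There is a finite extension $K'/K$ such that, for every field $L\supseteq K'$, the surface $X_L$ has the Hilbert Property if and only if $L$ is Hilbertian.
\end{thmB}

We prove nothing about the Hilbert Property of K3 surfaces with at most one genus one fibration.

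\subsection*{Strategy and outline}
Over a general Hilbertian field we produce points by specialising along $\PP^1$. We therefore look for rational curves, all defined over one field $K'$, on which a given cover has large monodromy. Section~\ref{sec:monodromy} constructs them by multiplying a rational curve along the fibres of several elliptic fibrations in turn. This is a geometric form of the method of Corvaja--Zannier \cite{CZ} and Demeio \cite{Demeio}, with the Mordell conjecture over function fields in place of Faltings's theorem. Rational curves were used earlier for the Hilbert Property of Kummer varieties by Gvirtz-Chen and Huang \cite{GH}.

The construction does not detect ramification along curves that are vertical for every elliptic fibration. Their classes span the \emph{over-exceptional lattice} $E'$ of \cite{GM1}. For Enriques surfaces in characteristic $\neq2$, its rank is at most $5$ by \cite[Theorem~C]{GM1}. After preliminaries in Sections~\ref{sec:lattices} and~\ref{sec:surfaces}, we obtain the optimal statement in Section~\ref{sec:over}.

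\begin{thmC}
Let $S$ be an Enriques surface with \'etale canonical cover over an algebraically closed field. Every irreducible curve on $S$ is horizontal for some elliptic fibration. Equivalently, $E'(S)=0$.
\end{thmC}

The analogue for K3 surfaces is false. In Section~\ref{sec:K3} we dominate $X$ by a torsor with trivial over-exceptional lattice, an idea taken from \cite{BT,GM2}. One family in characteristic $2$ requires an explicit curve instead. The proofs of Theorems~A and~B are completed in Section~\ref{sec:hilbert}.

\section{Generalities about lattices}\label{sec:lattices}

Lattices are even, roots have square $-2$, and $\bA_n,\bD_n,\bE_n$ are negative definite. The hyperbolic plane $\bU$ has an isotropic basis $e,e'$ with $e.e'=1$. In a lattice of signature $(1,n)$ we fix a positive cone. An \emph{isotropic vector} will always be a non-zero vector of square $0$ in the closure of this cone. Two non-zero vectors in the closed cone have positive product, unless they are proportional and isotropic.

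Let $A\subset\bU\oplus\bE_8$ be an irreducible root lattice with a chosen system of simple roots. An isotropic vector $f$ is \emph{dual} to a simple root $r$ if $f.r=1$ and $f$ is orthogonal to the other simple roots.

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item If $A$ is primitive of rank $\le7$, every simple root $r$ has a dual vector $f$. If moreover $A$ is $\bE_6$ or $\bE_7$ and $r$ has coefficient $\ge3$ in the highest root, one can arrange that $f.g\ge2$ for all isotropic $g\in A^\perp$.
\item If $A$ is imprimitive or of rank $8$, then $A$ is $\bA_7$, $\bA_8$, $\bD_8$ or $\bE_8$, and $A^\perp$ contains an isotropic vector.
\item If $A$ has rank $9$, there is a simple root which has a dual vector and whose removal leaves $\bA_8$ or $\bD_8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega\in A^\vee$ have product $1$ with $r$ and $0$ with the other simple roots.

(1) The primitive embedding is unique up to isometry \cite[Theorem~1.14.4]{Nikulin}, so we may assume $A\subset\bE_8$. Choose $y\in\bE_8\otimes\QQ$ orthogonal to $A$ with $\omega+y\in\bE_8$. Put $f=\omega+y+ae+be'$, where $a,b>0$ and $2ab=-\omega^2-y^2$.

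In the special cases, the complement of $A$ in $\bE_8$ is $\bA_2$ or $\bA_1$; let $s$ be one of its roots. We have $-\omega^2=6$ for $\bE_6$, and $-\omega^2\in\{6,\frac{15}2,12\}$ for $\bE_7$. For these three values take $(y,a,b)=(s,2,2)$, $(s/2,2,2)$ and $(0,2,3)$ respectively. An isotropic $g\in A^\perp$ has the form $\alpha e+\beta e'+z$ with $\alpha,\beta\ge0$ and $z^2=-2\alpha\beta$. By Cauchy--Schwarz,
\[f.g\ge2(\alpha+\beta)-2\sqrt{\alpha\beta}\ge2.\]

(2) Among irreducible root lattices of rank $\le9$, the only proper overlattices are $\bA_7\subset\bE_7$ and $\bA_8,\bD_8\subset\bE_8$. The complement of $\bE_7$ contains $\bU$. In rank $8$ the discriminant of $A$ is a square, so the indefinite binary lattice $A^\perp$ represents $0$.

(3) Let $h$ be the positive generator of $A^\perp$. The lattice vectors projecting to $\omega$ are the $\omega+jh/h^2$ with $j$ in one residue class modulo $h^2$. For $\bA_9$ we have $h^2=10$, and $\omega^2=-9/10$ at either end. Hence $j\equiv\pm3$, with opposite signs at the two ends, and $j=3$ gives a dual vector. For $\bD_9$ we have $h^2=4$, and $\omega^2=-1$ at the end of the long arm. Evenness forces $j\equiv2$, and $j=2$ gives a dual vector.
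\end{proof}

\begin{lemma}\label{lem:span}
Let $W\ne0$ be a negative definite lattice and $\ell$ a prime, sufficiently large in terms of $W$. Let $\Lambda$ be a hyperbolic lattice containing a primitive isotropic vector $F$ with $F^\perp/\ZZ F\cong W$ and $F.\Lambda\subseteq\ell\ZZ$. Then $\Lambda\otimes\QQ$ is spanned by isotropic vectors lying in a single closed Weyl chamber of $\Lambda$.
\end{lemma}

\begin{proof}
Write $F.\Lambda=t\ZZ$ with $t>0$, and put $e=F/t$. Then $\Lambda+\ZZ e\cong\bU\oplus W$, and there is a homomorphism $\chi\colon\bU\oplus W\to\mathbb F_\ell$ with $\chi(\Lambda)=0$ and $\chi(e)=1$.

Fix a $\QQ$-basis $(f_i)$ of $\bU\oplus W$ consisting of isotropic vectors. Let $\Phi$ be the set of roots $r$ with $(r.f_i)(r.f_j)<0$ for some $i,j$. Such a root is $af_i+bf_j+w$, where $ab<0$, $w\perp f_i,f_j$, and the denominators are bounded. The equation $2ab(f_i.f_j)+w^2=-2$ shows that $\Phi$ is finite.

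For $y\in W$ consider the Eichler transvection
\[\tau_y(x)=x+(x.e)y-(x.y)e-\tfrac12(y.y)(x.e)e.\]
For $r\in\Phi$, the function $y\mapsto\chi(\tau_yr)$ is a polynomial of degree $\le2$ on $W/\ell W$. For large $\ell$, its quadratic part is non-zero if $r.e\ne0$, and its linear part is non-zero if $r.e=0$. It therefore vanishes on a proportion at most $2/\ell$ of the points. For $\ell>2|\Phi|$ we find $y$ with $\tau_y\Phi\cap\Lambda=\varnothing$. No root of $\Lambda$ then separates two of the vectors $\tau_yf_i$, so these lie in one closed chamber.
\end{proof}

\section{Generalities about K3 and Enriques surfaces}\label{sec:surfaces}

In this section $k$ is algebraically closed of characteristic $p\ge0$. Until Section~\ref{sec:hilbert}, all Enriques surfaces have \'etale canonical cover. Elliptic fibrations have smooth generic fibre but need not have a section. Standard facts are taken from \cite{CDL,Huybrechts}.

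\subsection*{Fibrations on Enriques surfaces}
Let $S$ be an Enriques surface over $k$, so that $\Num(S)\cong\bU\oplus\bE_8$. Primitive nef isotropic classes are the classes of half-fibres $F$ of elliptic fibrations $|2F|$, and there are at least two of them \cite{MMV}. Half-fibres are smooth or of type $I_n$. Hence an additive fibre $G$ is \emph{simple}, that is, $G\equiv2F$. A configuration of $(-2)$-curves whose dual graph is an extended Dynkin diagram supports a fibre. The root lattices of the fibres embed orthogonally into $F^\perp/\ZZ F\cong\bE_8$. Their ranks thus add up to at most $8$, and the fibration is \emph{extremal} if equality holds.

\begin{lemma}\label{lem:tree}
A connected, simply connected curve on $S$ supports no divisor of positive square.
\end{lemma}
\begin{proof}
Its preimage in the K3 cover consists of two disjoint copies. Apply the Hodge index theorem.
\end{proof}

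Let $G$ be a fibre of $|2F|$ with components $R_i$. A system of integers $(a_i)$ is \emph{attainable} if $a_i=x.R_i$ for some $x\in\Num(S)$ with $x.F=1$. Suppose that $G=\sum m_iR_i$ is simple with root lattice $Q\subseteq\bE_8$. The systems with $\sum m_ia_i=2$ form a torsor under $Q^\vee$. By unimodularity, the attainable ones form one coset of $(Q_{\mathrm{sat}})^\vee$, where $Q_{\mathrm{sat}}$ is the saturation of $Q$ in $\bE_8$.

\begin{lemma}\label{lem:partner}
Every attainable system of non-negative integers is realised by a half-fibre or a $(-2)$-curve $D$ with $D.F=1$. If $G$ is additive and $\sum a_i=1$, then $D$ is a half-fibre.
\end{lemma}
\begin{proof}
Put $f=x-\frac12x^2F$, an isotropic vector. After reflections in components of the other fibres, $f$ is non-negative on all vertical curves. If $f$ is nef, we are done. Otherwise $f.B<0$ for a horizontal $(-2)$-curve $B$. Write $B=aF+bf+w$ with $w\perp F,f$. Then $a<0<b$ and $2ab+w^2=-2$, so $B=f-F$ and we take $D=B$. The last assertion follows from Lemma~\ref{lem:tree} applied to $B\cup G$.
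\end{proof}

\subsection*{Multiplication along the fibres}
Let $V$ be a K3 or Enriques surface over a subfield $K\subseteq k$, and let $\pi\colon V\to\PP^1_K$ be an elliptic fibration. Choose a divisor $D$ of degree $d>0$ on the generic fibre $V_\eta$, and set
\[q(P)=[dP-D]\in\operatorname{Jac}(V_\eta),\qquad\mu_n(P)=P+nq(P).\]
The $\mu_n$ are rational self-maps of $V$, all defined over $K$.

Let $c\colon\PP^1_k\to V_k$ be a horizontal rational curve. Through $\pi\circ c$, its function field $M=k(t)$ is a finite extension of the function field of the base. Let $E_c$ be the base change of $V_\eta$ to $M$, and $P_c\in E_c(M)$ the point given by $c$. The \emph{height} of $c$ is the canonical height $\hat h(q(P_c))$. If it is positive, the degree of $\mu_n\circ c$ with respect to an ample class tends to infinity with $n$, while its degree over the base is constant. Any infinite set of the curves $\mu_n\circ c$ is then dense.

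The Jacobian fibration $J$ of an elliptic K3 surface is a K3 surface of the same Picard rank. If the fibration is isotrivial, then $J$ is birational to
\begin{equation}\label{eq:isotrivial}
(B\times E_0)/\Gamma,
\end{equation}
where $E_0$ is an elliptic curve over $k$ and $B\to\PP^1$ is a Galois cover with group $\Gamma\subseteq\Aut(E_0,0)$. The $2$-form of $J$ pulls back to a non-zero form, so $g(B)\ge1$. We say that the fibration is \emph{of Kummer type} if it is isotrivial with $g(B)=1$. Recall that $|\Gamma|$ divides $24$, and that $1\le\deg(1-\gamma)\le4$ for $\gamma\in\Gamma\setminus\{1\}$.

\begin{lemma}\label{lem:height}
There is $\nu>0$ such that $\nu q(P_c)=0$ for all horizontal rational curves $c$ of height $0$. In the isotrivial case one can take $\nu=12$. Consequently, all rational curves on $V_k$, apart from finitely many images, are horizontal of positive height.
\end{lemma}
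\begin{proof}
Rational curves lift to the K3 cover, so in all cases $E_c$ is a base change of the generic fibre of an elliptic K3 surface. In the non-isotrivial case, a point of height $0$ is torsion. Its order is bounded, because the genera of the modular curves $X_1(m)$ and of the Igusa curves tend to infinity with the level.

In the isotrivial case, a point of height $0$ becomes a constant point of $E_0$ over $M\cdot k(B)$. By L\"uroth's theorem $k(B)\not\subseteq M$. So the point is fixed by some $\gamma\ne1$, and it is killed by $\deg(1-\gamma)$.

Finally, $\nu q$ is a finite map on $V_\eta$, and vertical rational curves lie in singular fibres.
\end{proof}

\begin{corollary}\label{cor:descend}
If $V_{\ov K}$ contains infinitely many rational curves, then the $K'$-rational curves are dense for some finite extension $K'/K$.
\end{corollary}
\begin{proof}
Define one curve of positive height over $K'$, and apply the maps $\mu_n$.
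\end{proof}

We use two classical theorems about a function field $M$ in one variable over $k$; see \cite{Samuel,SamuelTata}. A non-isotrivial smooth projective curve of genus $\ge2$ over $M$ has finitely many $M$-points (Manin, Grauert, Samuel). The field $M$ is separable over only finitely many subfields of genus $\ge2$ containing $k$ (de Franchis, Severi).

\begin{lemma}\label{lem:mordell}
Let $E$ be an elliptic curve over $M$, and let $Q\in E(M)$ satisfy $\hat h(Q)>0$. Let $\phi\colon C\to E$ be a finite morphism from a smooth projective curve of genus $\ge2$ over $M$. Then $\{n\ge1: nQ\in\phi(C(M))\}$ has density $0$.
\end{lemma}
\begin{proof}
Only the isotrivial case needs an argument. After enlarging $M=k(T)$, we have $C=C_0\times_kM$, and points of $C$ are morphisms $T\to C_0$. A non-constant one is a separable map followed by a power of Frobenius. For each power there are boundedly many choices, so only $O(\log H)$ non-constant morphisms have degree $\le H$. The degree and $\hat h\circ\phi$ are both heights for ample classes on $C$, so each is bounded by an affine function of the other. Since $\hat h(nQ)=n^2\hat h(Q)$, the set in question has $O(\log H)$ elements up to $H$.
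\end{proof}

\section{The over-exceptional lattice of an Enriques surface}\label{sec:over}

Let $S$ be as in Theorem~C, and let $\mathcal Z$ be the set of $(-2)$-curves that are vertical for every elliptic fibration. We will repeatedly use the following observation: a curve that meets an extended Dynkin configuration without belonging to it is not in $\mathcal Z$.

Call a configuration of $(-2)$-curves \emph{maximal} if it is maximal among the connected negative definite configurations. We use the same letter for such a configuration and for the root lattice it spans.

\begin{lemma}\label{lem:nef}
Let $A$ be maximal. Let $f$ be an isotropic vector of minimal degree in its orbit under the reflections in $(-2)$-curves disjoint from $A$.
\begin{enumerate}
\item If $f\in A^\perp$, then $f$ is nef. In particular $A$ lies in a fibre.
\item If $f$ is dual to $R\in A$ and is not nef, then $A$ and one further curve support a fibre $G$ of type $IV^*$, $III^*$ or $II^*$. The multiplicity $m$ of $R$ in $G$ satisfies $2\le f.G\le m-1$.
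\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $f.C<0$ for a $(-2)$-curve $C$. Then $C\notin A$, and $C$ meets $A$ by minimality. So $A\cup C$ is not negative definite, and it supports an effective divisor of non-negative square involving $C$. In case (1), $f$ would be negative on this divisor, which is impossible.

In case (2), suppose first that $C$ has total intersection $\ge2$ with the curves of $A$. Then $C.T\ge2$ for a reduced chain $T\subseteq A$, so $(C+T)^2\ge0$, while $f.(C+T)\le-1+1=0$. Hence $C+T$ is isotropic and proportional to $f$, and $f.T=1$. This contradicts $(C+T).T=0$.

Thus $A\cup C$ is a tree. By Lemma~\ref{lem:tree} it supports an additive fibre $G$. The number $f.G$ is even, positive, and at most $m-1$. So $m\ge3$, which leaves only the three stated types.
\end{proof}

\begin{proposition}\label{prop:large}
A curve of $\mathcal Z$ lies neither in a configuration of type $\bE_6$ or $\bE_7$, nor in a fibre containing a configuration of type $\bA_7$.
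\end{proposition}

\begin{proof}
The fibres in question have type $II^*$, $III^*$, $I_4^*$, $I_8$ or $I_9$. The following count will be used several times. Let $G$ and $G'$ be simple fibres of two fibrations whose half-fibres have intersection number $1$. If all components of $G'$ lie in $G$ except for one, $d$, of multiplicity $m(d)$, then
\begin{equation}\label{eq:four}
m(d)\,(G.d)=G.G'=4.
\end{equation}

\emph{Step 1: the octagon with two tails.} Consider a cycle $v_0,\dots,v_7$ with one further curve attached at $v_0$ and one at $v_4$. This graph is familiar from \cite{BP,Kondo}. The two tails meet the cycle. Removing $v_1$ leaves $\widetilde E_8$, removing $v_2$ leaves $\widetilde D_8$, and removing $v_0$ with its tail leaves $\widetilde E_7$. By symmetry, none of the ten curves is in $\mathcal Z$.

\emph{Step 2: type $II^*$.} Write $G=\sum_{i=1}^6ia_i+3b+4c+2c'$. Every system is attainable, so Lemma~\ref{lem:partner} gives a half-fibre that meets only $c'$. The other eight components form a configuration $\bD_8$. It lies in a fibre $G'$ of the new fibration, with one further component $d$.

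If $G'$ had type $II^*$, then $m(d)=2$ and $d$ would meet $b$ or $c$, contrary to \eqref{eq:four}. So $G'$ has type $I_4^*$, the curve $d$ meets $a_2$, and \eqref{eq:four} gives $d.c'=1$. Now $G\cup d$ is the graph of Step~1.

\emph{Step 3: configurations $\bE_6$ and $\bE_7$.} Let $R$ lie in such a configuration, and enlarge it to a maximal one, $A$. If $A=\bE_8$, then $A$ lies in a fibre of type $II^*$ by Lemmas~\ref{lem:dual}(2) and~\ref{lem:nef}(1), and Step~2 applies.

Otherwise choose $f$ dual to $R$ as in Lemma~\ref{lem:dual}(1). The properties stated there are preserved by reflections in roots of $A^\perp$, so we may apply Lemma~\ref{lem:nef}(2). If $f$ were not nef, we would get a fibre $G$ of type $IV^*$ or $III^*$, with $m\in\{3,4\}$ the coefficient of $R$ in the highest root. Then $f.G\le3$, whereas $f.(G/2)\ge2$ by the choice of $f$. So $f$ is nef and $R\notin\mathcal Z$. This also covers all components of fibres of type $III^*$.

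\emph{Step 4: type $I_4^*$.} Write $G=p_1+p_2+2(r_1+\dots+r_5)+q_1+q_2$, where the $p_j$ meet $r_1$ and the $q_j$ meet $r_5$. The system with a single $1$ at $r_i$ corresponds to the weight $\varepsilon_1+\dots+\varepsilon_{i+1}$ of $\bD_8$. Two such weights are congruent modulo $\bE_8$ exactly when their indices have the same parity. Since $\bE_8$ has index $2$ in $\bD_8^\vee$, one parity is attainable. For each $i$ of this parity there is a half-fibre $f_i$ meeting only $r_i$, and so $r_i\notin\mathcal Z$.

Suppose the odd parity is attainable. Then $G\setminus r_3$ consists of two configurations $\bD_4$, vertical for $f_3$. If they lie in one fibre, it has type $I_4^*$, and its middle component $d$ satisfies $G.d=2$. So $d$ meets one $p_j$ and one $q_{j'}$, and $G\cup d$ is the graph of Step~1. Otherwise they lie in two fibres of type $I_0^*$. The new component $d$ attached to $r_5$ has $d.r_3=1$ by \eqref{eq:four}. The cycle $r_3,r_4,r_5,d$ is met by $q_1,q_2,r_2$, and the curves $p_1,p_2,r_4$ are handled symmetrically.

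Suppose the even parity is attainable. Then $G\setminus r_2$ is a configuration $\bA_3\oplus\bD_5$, vertical for $f_2$. It does not lie in a single fibre. Indeed, the extra component would have multiplicity $4$ in type $II^*$, or multiplicity $2$ and meet $r_1$ and $r_3$ in type $I_4^*$. Both contradict \eqref{eq:four}, as $G.d$ is even. So there are two fibres, of types $I_1^*$ and $I_4$.

The first has a new component $d$ attached to $r_4$, with $d.r_2=1$ by \eqref{eq:four}. The cycle $r_2,r_3,r_4,d$ is met by $r_1$ and $r_5$. Replacing $r_3$ by $d$ in $G$ gives a diagram $\widetilde D_8$ met by $r_3$. It remains to treat $p_1$ and $p_2$, since the $q_j$ are symmetric.

Let $s$ be the new component of the $I_4$ fibre. It meets $p_1$ and $p_2$, and $G.s\le4$ gives $s.r_2\in\{0,1\}$. If $s.r_2=1$, the cycle $r_1,p_j,s,r_2$ is met by $p_{3-j}$. Assume $s.r_2=0$. The fibre $G''=p_1+p_2+2r_1+2r_2+r_3+d$ is disjoint from $q_1,r_5,q_2$. These three curves therefore lie in a fibre of type $I_4$ of $|G''|$, with a fourth component $s'$. From $s.G''=2$ we get $s.s'\in\{1,2\}$. If $s.s'=2$, then $s+s'$ is a diagram $\widetilde A_1$ met by both $p_j$. If $s.s'=1$, the curves $q_1,q_2,s',s,p_j,r_1,r_2,r_3,d$ form a diagram $\widetilde D_8$ met by $p_{3-j}$.

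\emph{Step 5: simple fibres of type $I_n$, $n=8,9$.} Number the components $R_i$ cyclically, starting from any given $R_0$. The index of $\bA_{n-1}$ in its saturation is at most $2$ for $n=8$, and at most $3$ for $n=9$. Hence the system with entries $1$ at $R_0$ and $R_j$ is attainable for some $3\le j\le n-4$. If it is realised by a half-fibre, then $R_0\notin\mathcal Z$. If it is realised by a $(-2)$-curve, this curve forms a configuration $\bE_6$ with $R_{-2},\dots,R_2$, and Step~3 applies.

\emph{Step 6: half-fibres $F$ of type $I_n$, $n=8,9$.} Take any class $x$ with $x.F=1$, and make it non-negative on the components by reflections. Lemma~\ref{lem:partner} gives a half-fibre or a $(-2)$-curve $D$ meeting a single component $R_0$ once. If $D$ is a $(-2)$-curve, then $D,R_{-3},\dots,R_3$ support a fibre of type $III^*$, which the other components of $F$ meet. We conclude by Step~3.

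If $D$ is a half-fibre, then $R_0\notin\mathcal Z$, and the chain $R_1,\dots,R_{n-1}$ lies in a fibre of $|2D|$. This fibre is simple. Otherwise it would be a cycle with intersection number $1$ with $F$, although its components outside $F$ meet both ends of the chain. So the previous steps apply.
\end{proof}

\begin{proof}[Proof of Theorem C]
An irreducible fibre is horizontal for any second fibration, so it suffices to show that $\mathcal Z=\varnothing$. Let $R\in\mathcal Z$, and let $A$ be a maximal configuration containing $R$.

If $A$ is primitive of rank $\le7$, then $R$ has a dual vector, and no dual vector is nef. By Lemma~\ref{lem:nef}(2), $R$ has multiplicity $\ge3$ in a fibre of type $IV^*$ or $III^*$, so it lies in a configuration $\bE_6$.

If $A$ is imprimitive or of rank $8$, it contains $\bA_7$ and lies in a fibre, by Lemmas~\ref{lem:dual}(2) and~\ref{lem:nef}(1).

If $A$ has rank $9$, the dual vector of Lemma~\ref{lem:dual}(3) is nef by Lemma~\ref{lem:nef}(2), since no fibre has ten components. Then $R$ lies in a vertical configuration $\bA_8$ or $\bD_8$.

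Each case contradicts Proposition~\ref{prop:large}.
\end{proof}

\section{Monodromy along rational curves}\label{sec:monodromy}

Let $V$ be a K3 or Enriques surface over $K$, let $k\supseteq K$ be algebraically closed, and let $Y\to V_k$ be a Galois cover with group $G$, \'etale over a dense open set $U$. A rational curve $c$ meeting $U$ defines a point of $U(k(t))$, and hence a homomorphism from the absolute Galois group of $k(t)$ to $G$. Its image $G_c$, defined up to conjugacy, is the \emph{monodromy group} of $c$.

\begin{definition}
The surface $V$ has the \emph{Bertini Property} if, for all such $k$ and $Y$, there is a dense set of $K$-rational curves $c$ such that $G_c$ contains the inertia groups of all prime divisors of $Y$.
\end{definition}

For a K3 surface the condition means $G_c=G$, by purity and simple connectedness.

\begin{proposition}\label{prop:monodromy}
Let $\pi_1,\dots,\pi_r$ be elliptic fibrations on $V$ defined over $K$. Let $N\subseteq G$ be the normal subgroup generated by the inertia groups above the curves that are horizontal for some $\pi_i$. Let $\mathcal R$ be a dense set of $K$-rational curves. Then there is a dense set of $K$-rational curves whose monodromy groups are of the form $G_cN$ with $c\in\mathcal R$.
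\end{proposition}

\begin{proof}
Applying the statement to one fibration after another, we may assume $r=1$. By Lemma~\ref{lem:height}, choose $c\in\mathcal R$ of positive height and meeting $U$. View $E=E_c$ as an elliptic curve over $M=k(t)$ with origin $P_c$, and put $Q=q(P_c)$. The $K$-rational curve $c_n=\mu_n\circ c$ corresponds to the point $nQ$. For almost all $n$, this point lies in the preimage $E^\circ\subseteq E$ of $U$.

The curve $E_{\ov M}$ is the geometric generic fibre. By the homotopy exact sequences, the kernel of $\pi_1(E^\circ_{\ov M})\to\pi_1(E_{\ov M})$ equals the kernel of $\pi_1(U_\eta)\to\pi_1((V_k)_\eta)$. Its image in $G$ is therefore $N$.

The cover $Y/N$ induces an \'etale $G/N$-torsor over $E$. Since $\pi_1(E_{\ov M})$ is abelian, the pullback of this torsor under multiplication by $|G|$ is geometrically trivial, and so comes from $M$. Thus the fibres of the torsor at $0$ and at $nQ$ are isomorphic whenever $|G|$ divides $n$. For such $n$ we have $G_{c_n}N=G_cN$ up to conjugacy.

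Now let $H\subseteq G$ be a subgroup not containing $N$. As $N$ is normal, it has no fixed point on $G/H$. Hence every geometric component of the pullback of $Y/H$ to $E^\circ$ completes to a ramified cover of $E_{\ov M}$, which has genus $\ge2$. Pass to a finite extension of $M$ over which these smooth completions are defined. Lemma~\ref{lem:mordell} then shows that $G_{c_n}$ is conjugate to a subgroup of $H$ only for $n$ in a set of density $0$.

There are finitely many $H$. So $G_{c_n}\supseteq N$ for infinitely many multiples $n$ of $|G|$, and these $c_n$ form the required dense set.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $Z\subset V_{\ov K}$ be the union of the curves that are vertical for all of $\pi_1,\dots,\pi_r$, where $r\ge2$. Then $V$ has the Bertini Property in each of the following cases:
\begin{enumerate}
\item $Z=\varnothing$ and the $K$-rational curves are dense;
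\item $V$ is a K3 surface, and for every Galois cover of every $V_k$ that is \'etale outside $Z$, there is a dense set of $K$-rational curves with full monodromy.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1), $N$ contains all inertia groups. In case (2), apply the hypothesis to $Y/N$ to obtain a dense set $\mathcal R$ with $G_cN=G$.
\end{proof}

To apply this to Enriques surfaces we need a supply of rational curves. We use Tayou's theorem that a K3 surface with a non-isotrivial elliptic fibration, over any algebraically closed field, contains infinitely many of them \cite[Theorem~1.1]{Tayou}.

\begin{proposition}\label{prop:curves}
Let $S$ be an Enriques surface over $K$.
\begin{enumerate}
\item Suppose that $\Pic(S)=\Pic(S_{\ov K})$ and that some elliptic fibration is not extremal. If $S$ contains a $K$-rational curve, or $S_{\ov K}$ contains a $(-2)$-curve, then the $K$-rational curves are dense.
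\item The surface $S_{\ov K}$ contains infinitely many rational curves.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) All fibrations and all $(-2)$-curves are defined over $K$. The latter are isomorphic to $\PP^1_K$, since by unimodularity they carry a divisor of degree $1$. The Jacobian of a non-extremal fibration has a section of infinite order over $K$, which acts on $S$ by translation. So it is enough to find a $K$-rational curve that is horizontal for a non-extremal fibration.

If no fibration is extremal, Theorem~C provides one. If exactly one is extremal, apply Theorem~C to a component of one of its reducible fibres. If two are extremal, their fibre components span $\Num(S)\otimes\QQ$, so every fibration has a horizontal $(-2)$-curve.

(2) We work over $\ov K$. Singular fibres provide rational curves, so by (1) we may assume that all fibrations are extremal. Take a $(-2)$-curve $R$ and an isotropic vector $f$ with $f.R=1$. Some product $w$ of reflections in $(-2)$-curves sends $f$ to a half-fibre $F$. Up to sign, the root $w(R)$ is a sum of $(-2)$-curves. As $w(R).F=1$, there is a $(-2)$-curve $B$ with $B.F=1$.

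Since $|2F|$ is extremal and $S$ has Euler number $12$, there is a reducible fibre $G$ not of type $III$. If $G$ is additive, Lemma~\ref{lem:tree} forces $B$ to meet it in two distinct points. Then $B$ and a chain in $G$ form a fibre of type $I_m$, $m\ge2$, of another fibration. In all cases $S$ has a non-isotrivial fibration, and Tayou's theorem applies to the K3 cover.
\end{proof}

\section{K3 surfaces with two elliptic fibrations}\label{sec:K3}

In this section $X$ is a K3 surface which geometrically has two elliptic fibrations and no quasi-elliptic one. We write $\rho$ for its geometric Picard rank, and $Z$ for the union of the finitely many curves that are vertical for all elliptic fibrations. Finitely many fibrations suffice to cut out $Z$.

\begin{proposition}\label{prop:torsor}
Let the ground field $k$ be algebraically closed. Assume that $\rho<22$ and that $\pi\colon X\to\PP^1$ is not of Kummer type. There are an elliptic K3 surface $X'$ of Picard rank $\rho$ and a dominant, generically \'etale map $\psi\colon X'\dashrightarrow X$ such that:
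\begin{enumerate}
\item $X'$ contains infinitely many rational curves;
\item if $\rho\ge3$, the classes of elliptic fibres span $\Pic(X')\otimes\QQ$;
\item over any algebraically closed extension of $k$, the map $\psi$ factors through no cover of $X$ of degree $>1$ that is \'etale outside $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We recall the construction from \cite{BT}; see \cite[\S\S2--3]{Tayou} for arbitrary characteristic. Let $J$ be the Jacobian fibration and $n$ the order of $[X]$ in its Tate--Shafarevich group. For a large prime $\ell$, this group has an element of order $\ell$, because $\rho<22$. So there is a class $[X']$ of order $n\ell$ with $\ell[X']=[X]$. Multiplication by $\ell$ gives a map $\psi\colon X'\dashrightarrow X$, which on generic fibres is a torsor under $J[\ell]$. The degrees of divisors on $X'_\eta$ are the multiples of $n\ell$, and $X'$ has a horizontal rational curve $c$ \cite[Lemma~2.4]{Tayou}. We show that (1)--(3) hold for large $\ell$.

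(1) By Tayou's theorem we may assume that $\pi$ is isotrivial, so that $g(B)\ge2$ in \eqref{eq:isotrivial}. As in \cite{Tayou} we use the Riemann--Hurwitz formula, here allowing wild ramification. Define $q$ on $X'$ by a divisor $D$ of degree $n\ell$. It suffices to show that $c$ has positive height. Otherwise $12q(P_c)=0$ by Lemma~\ref{lem:height}, so $12nP_c$ is a $k(t)$-point of the $J[\ell]$-torsor
\[T=\{R\in\Pic^{12n}(X'_\eta):\ell R=12D\}.\]
This torsor is non-trivial, because $12n[X']\ne0$. It stays non-trivial over $k(B)$, because $\ell\nmid|\Gamma|$. Over every completion of $k(B)$, the curve $X'_\eta$ has a point and good reduction. Hence $T$ pulls back to an \'etale $E_0[\ell]$-torsor $T_B\to B$. It carries an action of $\Gamma$, and all its components have degree $\ge\ell$ over $B$.

By the existence of the $k(t)$-point, some component $T_1$ has rational quotient by its stabiliser in $\Gamma$. An element $\gamma\ne1$ acts on the fibre over a fixed point of $B$ as an affine map with linear part $\gamma$, so it fixes exactly one point of that fibre. The Riemann--Hurwitz formula gives
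\[2\ell\le2g(T_1)-2\le\sum_{\gamma\ne1}\length(T_B^\gamma)=\sum_{\gamma\ne1}\length(B^\gamma).\]
This is false for large $\ell$.

(2) Let $F$ be the fibre class of $X'$. The lattice $W=F^\perp/\ZZ F$ is an extension of the Mordell--Weil group of $J$ by the root lattice of the reducible fibres. The form on the complement of that root lattice is given by the height pairing. Since $X'$ and $J$ have the same fibre types, the rank and discriminant of $W$ do not depend on $\ell$. So there are finitely many possibilities for $W$, and Lemma~\ref{lem:span} applies. The nef cone is a closed Weyl chamber, and nef isotropic vectors define genus one fibrations. These are elliptic, since $\rho<22$.

(3) An intermediate cover is generically a torsor under a non-zero quotient $\Theta$ of $J[\ell]$. Suppose it is \'etale outside $Z$. Then so is its Galois closure $Y$. Let $Y\to B'\to\PP^1$ be the Stein factorisation. The points of $\Theta$ are differences of conjugates of the generic point of the cover, so they are rational over $k(B')$.

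A general fibre of a second elliptic fibration on $X$ avoids $Z$. The components of its preimage in $Y$ thus have genus $1$, and they dominate $B'$. Hence $g(B')\le1$. On the other hand, if $\pi$ is not isotrivial, then $B'$ dominates $X_1(\ell)$. If $\pi$ is isotrivial, then $\Gamma$ acts faithfully on $\Theta$, so $B'$ dominates $B$. In both cases $g(B')\ge2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:kummer}
Let the ground field be algebraically closed. Assume that $\rho<22$ and that all elliptic fibrations on $X$ are of Kummer type. Then $p=2$, and $X$ is birational to $(E\times E')/\{\pm1\}$ with $E$ ordinary and $E'$ supersingular.
\end{lemma}
\begin{proof}
The Jacobian fibration is dominated by a product of two elliptic curves, so $\rho\ge18$. The surface $X$ has finite height \cite{Artin}, and so it lifts to characteristic $0$ with its Picard lattice \cite{LM}. This lattice therefore contains $\bU$ \cite[Corollary~14.3.8]{Huybrechts}, and $X$ has a fibration with a section. Thus $X$ itself is birational to \eqref{eq:isotrivial} with $g(B)=1$. As $\rho<22$, the curves $B$ and $E_0$ are not both supersingular.

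If $p\in\{2,3\}$, then $\Gamma=\{\pm1\}$. This is clear when $E_0$ is ordinary. When $B$ is ordinary, the inertia groups have order $\le2$. They generate $\Gamma$, and $-1$ is the only involution of $E_0$.

Suppose $p\ne2$. Then $B\to\PP^1$ is tame, so there are at most four singular fibres. Their Euler numbers add up to $24$. Each is at most $10$, and at most $4$ for a reduced fibre. Hence at least two fibres are non-reduced. The path through the section joining their branch vertices, with two further neighbours at each end, is a fibre of type $I_m^*$ with $m>0$. The fibration it defines is not isotrivial, a contradiction.

So $p=2$. If both curves are ordinary, $X$ is birational to $z^2+z=x+a/x+u+a'/u$ with $aa'\ne0$. Setting $u=\lambda x$ gives the elliptic fibration
\[z^2+z=(1+\lambda)x+(a+a'/\lambda)/x.\]
It is not isotrivial, because $(1+\lambda)(a+a'/\lambda)$ is non-constant. Only the stated case remains.
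\end{proof}

\begin{proposition}\label{prop:K3bertini}
If $X$ is defined over $K$, it has the Bertini Property over a finite extension of $K$.
\end{proposition}
\begin{proof}
We enlarge $K$ finitely many times, so that the objects chosen below are defined over it. In particular, this applies to fibrations cutting out $Z$.

\emph{Case 1: $\rho=22$.} Here $p\ne2$, since supersingular K3 surfaces in characteristic $2$ are quasi-elliptic \cite{RS}. By \cite{Yu,Brandhorst}, $X_{\ov K}$ has an automorphism acting on the Picard lattice with an irreducible Salem polynomial of degree $22$. The orbit of a fibre class is infinite and spans $\Pic(X_{\ov K})\otimes\QQ$. So $Z=\varnothing$, and the singular fibres provide infinitely many rational curves. Apply Corollaries~\ref{cor:descend} and~\ref{cor:criterion}(1).

\emph{Case 2: $\rho<22$ and some fibration is not of Kummer type.} Take $X'$ from Proposition~\ref{prop:torsor}. If $\rho=2$, then $Z=\varnothing$, and $X$ inherits infinitely many rational curves from $X'$. We conclude as in Case~1.

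If $\rho\ge3$, the same corollaries give the Bertini Property for $X'$. Let $Y\to X_k$ be Galois and \'etale outside $Z$. By Proposition~\ref{prop:torsor}(3), its pullback to $X'_k$ is irreducible. A dense set of $K$-rational curves $c$ on $X'$ has full monodromy for this pullback, and the curves $\psi\circ c$ then have full monodromy for $Y$. Apply Corollary~\ref{cor:criterion}(2).

\emph{Case 3: $X$ is as in Lemma~\ref{lem:kummer}.} Write
\[E\colon z^2+z=x+a/x,\qquad E'\colon z^2+z=u^3,\]
where $a\neq0$ and $-1$ acts on both curves by $z\mapsto z+1$. Choose $b,s$ with $b^3=a$ and $s^4+s=b$. Put $w=t+b/t$ and $u=w+s^2$. In characteristic $2$ one computes
\[u^3=t^3+a/t^3+(sw)^2+sw+s^6.\]
So the genus $3$ curve $C\colon z^2+z=t^3+a/t^3$ has separable maps $\phi\colon C\to E$, given by $x=t^3$, and $\phi'\colon C\to E'$. They have degrees $3$ and $2$, and they commute with $z\mapsto z+1$.

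We claim that $(\phi,\phi')\colon C\to A=E\times E'$ is surjective on geometric fundamental groups. Each of $\phi,\phi'$ is so, being ramified of prime degree. If the claim failed, non-trivial \'etale $\ZZ/\ell$-covers of $E$ and $E'$ would have the same pullback to $C$, for some prime $\ell$. Here $\ell\neq2$, as $E'$ is supersingular. Thus $\phi^*\alpha=\phi'^*\alpha'$ for line bundles $\alpha,\alpha'$ of order $\ell$. Since $\operatorname{Hom}(E,E')=0$, we get $2\alpha'=\phi'_*\phi^*\alpha=0$, a contradiction.

For odd $m$, the map $[m]\circ(\phi,\phi')$ induces a $K$-rational curve $c_m$ on $X$. Its image in $A$ has geometric genus $\ge2$, so $C$ maps onto it with degree $\le2$. The degrees of these images therefore tend to infinity, and any infinite set of the $c_m$ is dense.

Let $Y\to X_k$ be Galois with group $G$ and \'etale outside $Z$. Every curve on $A$ is horizontal for one of the two projections, so $Y$ pulls back to an \'etale cover of $A$. Hence the subgroup $G_1=\Gal(k(Y)k(A)/k(A))$ of $G$ is a quotient of $\pi_1(A_k)$. If $m$ is prime to $2|G|$, the claim gives $G_{c_m}\supseteq G_1$. Moreover $G_{c_m}$ surjects onto $G/G_1$, because $A\dashrightarrow X$ pulls back along $c_m$ to the irreducible curve $C$. So $G_{c_m}=G$, and Corollary~\ref{cor:criterion}(2) applies.
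\end{proof}

\section{Hilbert Property and rational curves}\label{sec:hilbert}

\begin{proposition}\label{prop:specialise}
Let $V$ be a K3 or Enriques surface over $K$, and let $L\supseteq K$ be a field.
\begin{enumerate}
\item If $V$ has the Bertini Property and $L$ is Hilbertian, then $V_L$ has the weak Hilbert Property.
\item If there is a purely inseparable dominant map $\PP^2_K\dashrightarrow V$ and $L$ is Hilbertian, then $V_L$ has the Hilbert Property.
\item If $V_L$ has the weak Hilbert Property, then $L$ is Hilbertian.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $Y_j\to V_L$ be finitely many ramified covers, all \'etale over a dense open set $U$. A cover that is not geometrically irreducible has no $L$-points over $U$, so we discard it. Put $k=\ov L$, and choose a Galois cover of $V_k$ with group $G$ that dominates all the $Y_j$. Let $I\subseteq G$ be generated by the inertia groups of prime divisors. Each $Y_j$ corresponds to a transitive $G$-set $\Omega_j$.

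The maps $\pi_1(U_k)\to\pi_1(V_k)$ and $\pi_1(U)\to\pi_1(V_L)$ have the same kernel. By purity, it acts on $\Omega_j$ through $I$. Since $Y_j$ is normal and ramified, this action is non-trivial. It has no fixed point, as $I$ is normal in $G$.

Let $c$ be a $K$-rational curve with $G_c\supseteq I$. Over $c^{-1}(U)$, every component of every pullback $c^*Y_j$ is \'etale of degree $>1$. As $L$ is Hilbertian, there are infinitely many $t\in L$ such that $c(t)$ lies in $U$ and lifts to no $Y_j(L)$. Letting $c$ range over a dense set gives a Zariski-dense set of such points.

(2) Separable and purely inseparable extensions are linearly disjoint. So covers of $V_L$ pull back to covers of $\PP^2_L$ of the same degree, and $\PP^2_L$ has the Hilbert Property.

(3) In characteristic $0$ this is due to Bary-Soroker, Fehm and Petersen; see \cite{FJ}. In general, $L$ is infinite because $V(L)$ is dense. Choose a Lefschetz pencil $u\colon V_L\dashrightarrow\PP^1_L$. Its generic fibre is geometrically integral, and all its geometric fibres are reduced. A geometrically integral cover of $\PP^1_L$ of degree $>1$ is ramified, so its normalised pullback under $u$ is a ramified cover of $V_L$. If finitely many such covers accounted for almost all of $\PP^1(L)$, their pullbacks would account for $V(L)$ outside a curve.
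\end{proof}

A surface with a quasi-elliptic fibration over $\PP^1_{\ov K}$ becomes rational after a purely inseparable base change. It therefore satisfies the hypothesis of Proposition~\ref{prop:specialise}(2) over a finite extension of $K$. In both proofs below, the necessity of Hilbertianity is Proposition~\ref{prop:specialise}(3).

\begin{proof}[Proof of Theorem A and Corollary A]
Assume first that the canonical cover is \'etale. Suppose that $\Pic(S)=\Pic(S_{\ov K})$ and that the $K$-rational curves are dense. By Theorem~C, there are finitely many elliptic fibrations with no common vertical curve, and they are defined over $K$. So $S$ has the Bertini Property by Corollary~\ref{cor:criterion}(1), and Proposition~\ref{prop:specialise}(1) applies with $K'=K$. Together with Proposition~\ref{prop:curves}(1), this proves Corollary~A. In general, both assumptions hold after a finite extension, by Proposition~\ref{prop:curves}(2) and Corollary~\ref{cor:descend}.

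If the canonical cover is not \'etale, then $p=2$ and the cover is purely inseparable. Over $\ov K$ it is birational to a rational surface or to a supersingular K3 surface \cite{Blass}, and the latter is quasi-elliptic \cite{RS}. So Proposition~\ref{prop:specialise}(2) applies over a finite extension.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $X_{\ov K}$ has a quasi-elliptic fibration, use Proposition~\ref{prop:specialise}(2). Otherwise combine Propositions~\ref{prop:K3bertini} and~\ref{prop:specialise}(1). The weak Hilbert Property and the Hilbert Property coincide for $X$, because it is geometrically simply connected.
\end{proof}

\begin{remark}
Let $S$ be an Enriques surface in characteristic $0$ with $\Pic(S)=\Pic(S_{\ov K})$ and a non-extremal fibration. Then one can take $[K':K]\le24$ in Theorem~A. Indeed, by Proposition~\ref{prop:curves}(1) no extension is needed if there is a $(-2)$-curve. Otherwise an elliptic fibration has between $1$ and $12$ irreducible rational fibres. One of them is defined over an extension of degree $\le12$, and its normalisation has a point over a further extension of degree $\le2$. We do not claim a uniform bound in the full generality of Theorems~A and~B.
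\end{remark}

\end{document}
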